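\documentclass[12pt,letterpaper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Least Squares and Purification\\ in Finite Action Evidence Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an evidence game, a sender decides how much of her hard evidence to show
to a receiver. For games with finitely many receiver actions, \citet{jiang22}
introduces purifiable truthful equilibria, proves that they exist, and
characterizes them. That proof rests on a separate theory of truth-leaning
equilibria with continuous actions. We give a short, self-contained proof of
the whole theorem. The equilibrium conditions of every disturbed game reduce
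to the first-order condition of one strictly convex function. Its minimizer is
the receiver's system of beliefs, and its multipliers give the sender's
strategy. Existence of equilibrium and uniqueness of beliefs thus follow
together, with no fixed point theorem and no induction. An explicit payoff
shock then purifies every admissible strategy of the receiver.

\medskip
\noindent\textsc{JEL Codes:} C72, D82, D83
\end{abstract}

\section{Introduction}

A firm that applies for a license can leave test results out of its
application, but it cannot invent them. The regulator knows this and reads the
application with suspicion. Evidence games describe such encounters between a
sender, who wants a high action, and a receiver, who wants an action suited to
the state of the world. Because suspicion can be self-fulfilling, these games
tend to have many equilibria.

\citet{hkp}, hereafter HKP, select the \emph{truth-leaning} ones. In these, the
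sender withholds evidence only when she strictly gains from doing so, and an
unexpected disclosure is believed to be complete. \citet{jiang22} observes that
there may be no such equilibrium when the receiver has finitely many actions.
The remedy proposed there, in the spirit of \citet{harsanyi}, is to give the
receiver a private payoff shock and let it vanish. Limits of truth-leaning
equilibria of these disturbed games are called \emph{purifiable truthful}. The
main result of that paper, its Theorem 4, says that such limits exist and are
perfect Bayesian equilibria, and it describes all of them.

Most of the work behind the theorem lies in showing that every disturbed game
has a truth-leaning equilibrium, and that all of these equilibria share one
system of beliefs. \citet[Lemma 3]{jiang22} passes to an auxiliary game with
continuous actions and imports both facts from \citet{jiang19}. That paper
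characterizes the sender's value function through its level sets and builds
her strategy by induction. One could appeal to HKP instead. They obtain
existence by applying Kakutani's theorem to perturbed games and taking a limit,
and uniqueness of the outcome by comparing it with the optimal mechanism. Among
later contributions, \citet{rappoport} characterizes receiver optimal
outcomes, and \citet{gt} show that truth-leaning equilibria are coalition-proof
and describe coalition-proof equilibria by a greedy partition of the types.
These papers cover preferences or evidence spaces that we do not consider.

For the theorem at hand, one can do without this machinery. Let \(p(e)\) be the
probability of evidence \(e\), let \(\nu(e)\) be the probability of the good
state given \(e\), and write \(m\precsim e\) if a sender who holds \(e\) can
disclose \(m\). With \(x_+=\max\{x,0\}\), define
\begin{equation}\label{eq:L}
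 L(\mu)=\frac12\sum_{e}p(e)\Big[\big(\mu(e)-\nu(e)\big)^2
   +\max_{m\precsim e}\big(\mu(m)-\nu(e)\big)_+^2\Big].
\end{equation}
The first term charges a system of beliefs \(\mu\) for departing from face
value. The second charges it for the largest overvaluation that each type can
secure. We show that \(\mu\) arises in a truth-leaning equilibrium of a
disturbed game exactly when it minimizes \(L\). Since \(L\) has one and only one
minimizer, this settles existence and uniqueness at once. What remains is to
find shocks that make the receiver break ties in a prescribed way. We do so
with a single formula, where the original proof partitions the shocks into
cones, approximates the receiver's strategy, and assigns a mass to each cone.
Apart from elementary calculus and probability, our proof uses only the
separation of a point from a compact convex set.

Several ingredients have precedents. Recovering the sender's strategy by
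duality from an optimization problem is an idea of \citet{gr04,gr06} for binary
actions; see also the maximum flow formulation of \citet{sher}. With quadratic
loss, the mechanism design problem in HKP is an isotonic regression
\citep{rwd}, and this suggested looking for a least squares criterion. The
division of types into those who tell the truth and those whose evidence is off
path is in HKP. The optimality condition for a maximum of smooth functions is
classical \citep{danskin}, and we prove the case we need. From \citet{jiang22}
we keep two ideas: noise makes the sender's payoff strictly increasing in the
belief, and ties at different beliefs can be broken independently. To our
knowledge, the use of \eqref{eq:L} and the formula for the shocks are new.

Section \ref{sec:ex} illustrates the method. Section \ref{sec:model} recalls
the model, Section \ref{sec:res} states the results, and Section
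\ref{sec:con} offers closing remarks. The Appendix contains complete proofs.

\section{A Simple Example}\label{sec:ex}

A firm holds one of three equally likely files. Files 1 and 2 each consist of a
favorable report. File 3 contains both reports and a failed test. A firm with
file 3 can present any of the three files, while the other types can present
only their own. Given the file, the product is good with probability \(1\),
\(\frac45\), and \(0\), respectively, so the prior is \(\frac35\). The regulator
prefers approval when his belief is above \(\frac23\) and rejection when it is
below.

\subsection{Equilibrium}

There is no truth-leaning equilibrium. If type 3 told the truth, she would be
rejected and would gain by presenting file 1. She must therefore strictly
prefer to conceal. If she presents file 1 with probability \(q\) and file 2
otherwise, the beliefs after these files are
\begin{equation}\label{eq:ex}
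 x=\frac{1}{1+q},\qquad y=\frac{4/5}{2-q}.
\end{equation}
Any file she uses must sometimes be approved, and any file she avoids keeps its
face value. So \(x,y\geq\frac23\), although their weighted average is the
prior \(\frac35\).

If the regulator's payoff has a private shock with full support, a higher
belief always means a higher chance of approval. Type 3 then mixes so as to
equate \(x\) and \(y\), which gives \(q=\frac23\) and \(x=y=\frac35\).

\subsection{Least squares}

Set the belief after file 3 to zero, and let \(0\leq x\leq1\) and
\(0\leq y\leq\frac45\). Then
\[
 6L=(x-1)^2+\big(y-\tfrac45\big)^2+\max\{x^2,y^2\}.
\]
The minimum is on the kink \(x=y\). The first-order condition there puts
weights \(q\) and \(1-q\) on the two branches of the maximum:
\[
 (x-1)+qx=0,\qquad \big(y-\tfrac45\big)+(1-q)y=0.
\]
These are the equations \eqref{eq:ex}. The weights are the sender's mixed
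strategy, and the first-order condition is Bayes' rule.

\section{The Evidence Game}\label{sec:model}

The model and the solution concepts are those of \citet{jiang22}.

\subsection{Evidence and disclosure}

The state \(\omega\) is \(G\) with probability \(\pi_0\in(0,1)\) and \(B\)
otherwise. The sender's evidence, or type, is drawn from a finite set \(E\)
according to a distribution \(F_\omega\). Put
\[
 p(e)=\pi_0F_G(e)+(1-\pi_0)F_B(e),\qquad \nu(e)=\pi_0F_G(e)/p(e).
\]
As the definition of the face value \(\nu\) presupposes, \(p(e)>0\) for all
\(e\). Type \(e\) may disclose any \(m\precsim e\), where \(\precsim\) is a
reflexive and transitive relation on \(E\). Having seen \(m\), the receiver
picks an action from \(A=\{a_1<\dots<a_K\}\subset\R\), where \(K\geq2\).

\subsection{Payoffs}

When action \(a\) is taken, the sender gets \(a\) and the receiver gets
\(u_R(a,\omega)\). The difference \(d(a)=u_R(a,G)-u_R(a,B)\) is assumed to be
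strictly increasing. At belief \(b\in[0,1]\), the receiver expects
\(U(a,b)=u_R(a,B)+b\,d(a)\). His optimal actions with a payoff shock
\(\zeta\in\R^A\), and without one, are
\[
 \tau(b,\zeta)=\argmax_{a\in A}\,[U(a,b)+\zeta(a)],\qquad \phi(b)=\tau(b,0).
\]
If \(a\in\tau(b,\zeta)\) and \(a'\in\tau(b',\zeta)\), adding the two optimality
inequalities gives \((b'-b)(d(a')-d(a))\geq0\). Hence
\begin{equation}\label{eq:mono}
 b<b'\quad\Longrightarrow\quad\max\tau(b,\zeta)\leq\min\tau(b',\zeta).
\end{equation}

\subsection{Strategies and equilibrium}

A sender strategy is a map \(\sigma:E\to\Delta(E)\) with \(\sigma(m|e)=0\)
unless \(m\precsim e\). A message \(m\) is \emph{on path} if \(\sigma(m|e)>0\)
for some \(e\). For a vector \(w\in\R^E\), we call \(\sigma\) a \emph{best reply
to \(w\)} if
\[
 \supp\sigma(\cdot|e)\subset\argmax_{m\precsim e}w(m)\quad\text{for all }e.
\]
It is a \emph{truth-leaning reply to \(w\)} if, in addition, \(\sigma(e|e)=1\)
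whenever \(e\) itself belongs to this set of maximizers.

A receiver strategy \(\rho:E\to\Delta(A)\) gives the sender the payoffs
\(w_\rho(m)=\sum_a a\rho(a|m)\). A system of beliefs is a map \(\mu:E\to[0,1]\),
on which two conditions may be imposed:
\begin{description}
 \item[(Bayesian consistency)]
  \(\sum_e p(e)\sigma(m|e)\big(\mu(m)-\nu(e)\big)=0\) for every on-path \(m\);
 \item[(Off-path beliefs)] \(\mu(m)=\nu(m)\) for every other \(m\).
\end{description}
The triple \((\sigma,\rho,\mu)\) is a \emph{perfect Bayesian equilibrium} if
\(\sigma\) is a best reply to \(w_\rho\), Bayesian consistency holds, and
\(\supp\rho(\cdot|m)\subset\phi(\mu(m))\) for all \(m\).

\subsection{Disturbed games}

A \emph{disturbance} is a probability distribution \(\eta\) on \(\R^A\) that has
a density and full support. In the disturbed game \(\mathcal G_R(\eta)\), the
receiver privately learns a shock \(\zeta\) drawn from \(\eta\). His strategy is
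a measurable map \(r:E\times\R^A\to\Delta(A)\), which induces
\(\rho(a|m)=\int r(a|m,\zeta)\,\eta(d\zeta)\). We say that \(r\) is
\emph{optimal given \(\mu\)} if
\(\supp r(\cdot|m,\zeta)\subset\tau(\mu(m),\zeta)\) for all \(m\) and \(\zeta\).
Choosing the largest element of \(\tau(\mu(m),\zeta)\) is one such strategy.

The triple \((\sigma,r,\mu)\) is a \emph{truth-leaning equilibrium} of
\(\mathcal G_R(\eta)\) if \(r\) is optimal given \(\mu\), \(\sigma\) is a
truth-leaning reply to \(w_\rho\), and both conditions on beliefs hold. Its
\emph{outcome} is \((\sigma,\rho,\mu)\). Finally, a \emph{purifiable truthful
equilibrium} is a limit of truth-leaning equilibrium outcomes of games
\(\mathcal G_R(\eta^n)\), for some disturbances \(\eta^n\) that converge weakly
to the point mass \(\delta_0\).

\section{Purifiable Truthful Equilibrium}\label{sec:res}

\subsection{Beliefs as least squares}

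Suppose first that the sender is paid the receiver's belief. For
\(\mu\in\R^E\), call \((\sigma,\mu)\) a \emph{truth-leaning pair} if \(\sigma\)
is a truth-leaning reply to \(\mu\) and both conditions on beliefs hold. These
conditions make each \(\mu(m)\) an average of face values, so it automatically
lies in \([0,1]\).

The function \(L:\R^E\to\R\) in \eqref{eq:L} is a strictly convex quadratic
plus a nonnegative, continuous, convex function. It therefore has a unique
minimizer, which we denote by \(\mu^\star\). Its first-order condition turns out
to be
\begin{equation}\label{eq:foc}
 p(m)\big(\mu(m)-\nu(m)\big)
 +\sum_e p(e)\sigma(m|e)\big(\mu(m)-\nu(e)\big)_+=0
 \quad\text{for all }m\in E.
\end{equation}
Let \(\Sigma^\star\) be the set of truth-leaning replies to \(\mu^\star\) that
satisfy \eqref{eq:foc} at \(\mu=\mu^\star\). This set is cut out of a product of
simplices by linear equations, so it is closed and convex. Neither
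\(\mu^\star\) nor \(\Sigma^\star\) depends on the receiver's payoffs.

\begin{lmm}\label{lem:pair}
 The set \(\Sigma^\star\) is nonempty, and \((\sigma,\mu)\) is a truth-leaning
 pair if and only if \(\sigma\in\Sigma^\star\) and \(\mu=\mu^\star\).
\end{lmm}

The positive part in \eqref{eq:foc} is what produces truth-leaning. A type who
cannot obtain more than her face value drops out of the sum, so she can be made
to tell the truth without upsetting the equation. The types who remain in the
sum are those who conceal evidence.

\subsection{Equilibria of the disturbed games}

Under any disturbance, the sender ranks messages exactly as she would if she
were paid the belief. Lemma \ref{lem:pair} thus solves all disturbed games
simultaneously.

\begin{lmm}\label{lem:dist}
 For every disturbance \(\eta\), the truth-leaning equilibria of
 \(\mathcal G_R(\eta)\) are the triples \((\sigma,r,\mu^\star)\) in which
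 \(\sigma\in\Sigma^\star\) and \(r\) is optimal given \(\mu^\star\). In
 particular, there is at least one.
\end{lmm}

This is Lemma 3 of \citet{jiang22}, where \(\Sigma^\star\) and \(\mu^\star\) are
introduced through this very property. Since the property determines them, our
objects coincide with the ones in that paper.

\subsection{Existence and characterization}

We can now state Theorem 4 of \citet{jiang22} in full.

\begin{thm}\label{thm:main}
 A triple \((\sigma,\rho,\mu)\) is a purifiable truthful equilibrium if and
 only if
 \begin{enumerate}
  \item[(i)] \(\sigma\in\Sigma^\star\) and \(\mu=\mu^\star\);
  \item[(ii)] \(\supp\rho(\cdot|m)\subset\phi(\mu(m))\) for all \(m\);
  \item[(iii)] \(\rho(\cdot|m)=\rho(\cdot|m')\) whenever \(\mu(m)=\mu(m')\).
 \end{enumerate}
 Such triples exist, and each of them is a perfect Bayesian equilibrium.
\end{thm}

No genericity is assumed: any number of actions may be tied, at any number of
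beliefs. One shock must break all of these ties together. This is possible
because, by \eqref{eq:mono}, the actions tied at different beliefs lie in
intervals that share at most an endpoint. To each interval we attach a function
that peaks at the desired action and is flat on either side of the interval.
The shock is a small multiple of their sum, plus still smaller Gaussian noise.

\section{Conclusion}\label{sec:con}

The theorem separates into two elementary problems. The sender's strategy and
the receiver's beliefs come from an unconstrained convex minimization, which
involves the evidence structure but not the payoffs. The receiver's strategy
comes from a tie-breaking problem, which involves the payoffs and only a finite
list of beliefs. Transitivity of disclosure is used once, to identify the
off-path messages. The argument also offers a way to compute all purifiable
truthful equilibria: minimize \(L\), solve the linear system \eqref{eq:foc} over
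the truth-leaning replies, and choose one optimal lottery for each value of
\(\mu^\star\).

\appendix
\numberwithin{equation}{section}

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:pair}}

\begin{proof}
\emph{Step 1. A vector \(\mu\) minimizes \(L\) if and only if \eqref{eq:foc}
holds for some best reply \(\sigma\) to \(\mu\).}

For a sender strategy \(\sigma\), define \(L_\sigma\) by replacing the maximum
in \eqref{eq:L} with the average \(\sum_m\sigma(m|e)(\mu(m)-\nu(e))_+^2\). Then
\(L_\sigma\) is convex and differentiable, and \eqref{eq:foc} says that
\(\nabla L_\sigma(\mu)=0\). Moreover, \(L_\sigma\leq L\). Equality holds at every
vector to which \(\sigma\) is a best reply, because \(x\mapsto x_+^2\) is
nondecreasing.

If a best reply \(\sigma\) to \(\mu\) satisfies \eqref{eq:foc}, then
\(L(\mu)=L_\sigma(\mu)\leq L_\sigma(\mu')\leq L(\mu')\) for all \(\mu'\).
Suppose instead that none does. The gradient is affine in \(\sigma\), so the
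vectors \(\nabla L_\sigma(\mu)\), with \(\sigma\) a best reply to \(\mu\), form
a compact convex set that omits \(0\). Hence some \(h\in\R^E\) has a negative
inner product with all of them. Take a best reply \(\sigma\) to \(\mu\) in which
each type breaks ties in favor of the largest \(h(m)\). For small \(t>0\), it is
also a best reply to \(\mu+th\), and so
\[
 L(\mu+th)=L_\sigma(\mu+th)<L_\sigma(\mu)=L(\mu).
\]

\emph{Step 2. If some best reply to \(\mu\) satisfies \eqref{eq:foc}, then so
does some truth-leaning reply.}

Let \(T=\{e:\mu(m)\leq\mu(e)\text{ for all }m\precsim e\}\) be the set of types
for whom the truth is optimal. The sum in \eqref{eq:foc} is nonnegative, so
\(\mu\leq\nu\). For \(e\in T\) and \(m\precsim e\), it follows that
\(\mu(m)\leq\mu(e)\leq\nu(e)\). Thus a type in \(T\) contributes zero to the sum
in \eqref{eq:foc}, whatever she discloses. Let all these types tell the truth,
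and leave the others unchanged.

\medskip
\emph{Step 3. For a truth-leaning reply \(\sigma\) to \(\mu\), \eqref{eq:foc}
is equivalent to the two conditions on beliefs.}

Define \(T\) as above. A message \(m\in T\) is on path, since type \(m\)
discloses it. A message \(m\notin T\) is off path, since by transitivity any
type who can disclose it can disclose a strictly better one. At \(m\notin T\),
therefore, \eqref{eq:foc} reads \(\mu(m)=\nu(m)\), which is the condition on
off-path beliefs.

Assume this condition, and fix \(m\in T\). Any type \(e\neq m\) with
\(\sigma(m|e)>0\) lies outside \(T\), so \(\nu(e)=\mu(e)<\mu(m)\). Every term of
\[
 S=\sum_{e\neq m}p(e)\sigma(m|e)\big(\mu(m)-\nu(e)\big)
\]
is thus nonnegative. Put \(x=p(m)(\mu(m)-\nu(m))\). As \(\sigma(m|m)=1\),
Bayesian consistency at \(m\) reads \(x+S=0\), while \eqref{eq:foc} at \(m\)
reads \(x+x_++S=0\). Each equation forces \(x\leq0\), so they are equivalent.

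\medskip
By Step 3, \((\sigma,\mu)\) is a truth-leaning pair exactly when \(\sigma\) is a
truth-leaning reply to \(\mu\) satisfying \eqref{eq:foc}. By Step 1, this
happens exactly when \(\mu=\mu^\star\) and \(\sigma\in\Sigma^\star\). Steps 1
and 2, applied to \(\mu^\star\), show that \(\Sigma^\star\) is nonempty.
\end{proof}

\subsection{Proof of Lemma \ref{lem:dist}}

\begin{proof}
At any belief \(b\), the shocks at which two actions tie lie in finitely many
hyperplanes. So \(\tau(b,\zeta)\) consists of a single action for
\(\eta\)-almost every \(\zeta\). Let \(Q_\eta(b)\in\Delta(A)\) be the
distribution of this action. Every \(r\) that is optimal given \(\mu\) induces
\begin{equation}\label{eq:Q}
 \rho(\cdot|m)=Q_\eta(\mu(m))\quad\text{for all }m.
\end{equation}

The mean of \(Q_\eta(b)\) is strictly increasing in \(b\). Indeed, let \(b<b'\).
By \eqref{eq:mono}, no shock leads to a higher action at \(b\) than at \(b'\).
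Pick \(c\in(b,b')\) and consider the shock \(\zeta=-U(\cdot,c)\). Action \(a\)
then yields \((b-c)d(a)\) at \(b\) and \((b'-c)d(a)\) at \(b'\), so \(a_1\) is
uniquely optimal at \(b\) and \(a_K\) is uniquely optimal at \(b'\). The same is
true on a neighborhood of this shock, which has positive probability because
\(\eta\) has full support.

Consequently, whenever \(r\) is optimal given \(\mu\), the vector \(w_\rho\) is
a strictly increasing transformation of \(\mu\), and the two have the same
truth-leaning replies. So \((\sigma,r,\mu)\) is a truth-leaning equilibrium if
and only if \(r\) is optimal given \(\mu\) and \((\sigma,\mu)\) is a
truth-leaning pair. Now apply Lemma \ref{lem:pair}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
By Lemma \ref{lem:dist} and \eqref{eq:Q}, the truth-leaning equilibrium
outcomes of \(\mathcal G_R(\eta)\) are the triples
\begin{equation}\label{eq:out}
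 (\sigma,\;Q_\eta\circ\mu^\star,\;\mu^\star),\qquad\sigma\in\Sigma^\star.
\end{equation}
Let \(D=\mu^\star(E)\). Since \(A\) and \(D\) are finite, there is an open
neighborhood \(N\) of \(0\) such that \(\tau(b,\zeta)\subset\phi(b)\) for all
\(b\in D\) and \(\zeta\in N\).

\medskip
\emph{Necessity.} The triples \eqref{eq:out} satisfy (i) and (iii), and these
conditions are preserved in the limit because \(\Sigma^\star\) is closed. If
\(\eta^n\to\delta_0\) weakly, then for each \(b\in D\), the distribution
\(Q_{\eta^n}(b)\) gives \(\phi(b)\) probability at least \(\eta^n(N)\), which
tends to \(1\). So the limit also satisfies (ii).

\medskip
\emph{Sufficiency.} Assume (i)--(iii). For \(b\in D\), let \(q_b\) be the common
value of \(\rho(\cdot|m)\) over the messages with \(\mu^\star(m)=b\). It is
supported on \(\phi(b)\). Let \(c_b(a)\) be the point of the interval
\([\min\phi(b),\max\phi(b)]\) nearest to \(a\). On \(\phi(b)\), the map \(c_b\)
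is the identity, and by \eqref{eq:mono} every \(c_{b'}\) with \(b'\neq b\) is
constant.

Draw, all independently, an action \(\alpha_b\) from \(q_b\) for each \(b\in D\)
and a standard normal vector \(\xi\in\R^A\). Define
\begin{equation}\label{eq:shock}
 \zeta^n(a)=-\frac1n\sum_{b\in D}\big|c_b(a)-\alpha_b\big|+\frac{1}{n^2}\,\xi(a).
\end{equation}
The law \(\eta^n\) of \(\zeta^n\) is a finite mixture of nondegenerate normal
distributions, so it is a disturbance. Since \(\zeta^n\to0\) for every
realization of the draws, \(\eta^n\to\delta_0\) weakly.

Fix a realization and a belief \(b\in D\). For large \(n\) we have
\(\zeta^n\in N\), so \(\tau(b,\zeta^n)\) is the set of maximizers of \(\zeta^n\)
on \(\phi(b)\). On this finite set, \(n\zeta^n(a)\) converges to a constant
minus \(|a-\alpha_b|\), whose only maximizer is \(\alpha_b\). Hence
\(\tau(b,\zeta^n)=\{\alpha_b\}\) for all large \(n\). By bounded convergence,
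\(Q_{\eta^n}(b)\to q_b\). The outcomes
\((\sigma,Q_{\eta^n}\circ\mu^\star,\mu^\star)\) therefore converge to
\((\sigma,\rho,\mu)\).

\medskip
\emph{Existence and equilibrium.} Take any \(\sigma\in\Sigma^\star\), set
\(\mu=\mu^\star\), and let the receiver play \(\max\phi(\mu^\star(m))\) after
\(m\). This triple satisfies (i)--(iii).

Now consider any triple that satisfies (i)--(iii). Bayesian consistency holds
by Lemma \ref{lem:pair}, and the receiver's strategy is optimal by (ii). If
\(\mu(m)\geq\mu(m')\), then \(w_\rho(m)\geq w_\rho(m')\). This follows from
(iii) when the two beliefs are equal, and from (ii) and \eqref{eq:mono}
otherwise. So \(\sigma\), being a best reply to \(\mu\), is a best reply to
\(w_\rho\), and the triple is a perfect Bayesian equilibrium.
\end{proof}

\end{document}
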